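\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\tX}{\tilde{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\begin{document}

\title[Real structures on torus bundles]{Real structures on torus bundles:\\ a short proof of connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

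\begin{abstract}
We give a short proof of a theorem of Catanese and Frediani: real principal
elliptic bundles over two-dimensional complex tori, with nondegenerate
extension class and given orbifold fundamental group, form a connected family.
The parameter space projects with convex fibres onto a subset of a circle, and
this subset is connected except in one case. In that case there are two
components, contrary to an intermediate statement of the original paper, but
they parametrize the same real threefolds.
\end{abstract}

\maketitle

\section{Introduction}

The problem of sorting the complex structures on a compact manifold into
deformation classes has a real counterpart. It concerns \emph{real manifolds},
that is, pairs $(X,\sigma)$ where $\sigma$ is an antiholomorphic involution of
the compact complex manifold $X$. Two such pairs are \emph{deformation
equivalent} if they are isomorphic to the ends of a path of complex structures
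on one manifold, along which one fixed involution stays antiholomorphic. A class
of real manifolds is \emph{simple} if, within it, the differentiable type of the
pair determines the deformation class.

For aspherical $X$ the natural invariant is the \emph{orbifold fundamental
group} $\Pi_\sigma$. It consists of all lifts of $\mathrm{id}_X$ and of $\sigma$
to the universal cover $\tX$, and it contains $\Pi=\pi_1(X)$ with index two. It
was used to prove simplicity for tori \cite{cat02}, hyperelliptic surfaces
\cite{cf03} and Kodaira surfaces \cite{fr}. Catanese and Frediani \cite{cf} then
treated threefolds of the following kind.

By a \emph{torus bundle} we mean a principal holomorphic bundle $f:X\to Y$ whose
base $Y=V/\Ga$ and group $T=U/\La$ are complex tori, of dimensions $m$ and $d$.
The group $\Pi$ is a central extension of $\Ga$ by $\La$, and commutators define
an alternating form $A:\Ga\times\Ga\to\La$. The bundles with a given $A$ are the
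members of the complete Appell--Humbert family of $A$
\cite[Theorem 6.8]{cat04}. \emph{We assume throughout that $A$ is
nondegenerate}, which means that $\La$ is the centre of $\Pi$.

As in \cite[Definition 3.1]{cf}, the orientations of $\La$ and $\Ga$ are part of
the data. Thus an \emph{oriented isomorphism} $\Pi_\sigma\to\Pi_{\sigma'}$ is
one that maps $\Pi$ onto $\Pi'$ and respects the complex orientations of
$U=\La\otimes\R$ and $V=\Ga\otimes\R$. The differentiable type of $(X,\sigma)$
is understood with the same convention, which cannot be dropped
(Remark \ref{orient}). We keep the names that the main results have in
\cite{cf}.

\begin{thmC}
Let $(X,\sigma)$ be a real torus bundle with $d=1$ and $m=2$. There is a path
connected family of real torus bundles which contains, up to isomorphism, every
real torus bundle $(X',\sigma')$ admitting an oriented isomorphism
$\Pi_\sigma\to\Pi_{\sigma'}$.
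\end{thmC}

\begin{thmD}
For $d=1$ and $m=2$, the real torus bundles in the Appell--Humbert family form a
simple class.
\end{thmD}

In \cite{cf}, Theorem D has two more hypotheses: the image of $A$ has rank two,
and some nonzero real combination of the two components of $A$ has zero
Pfaffian. Under these the family is a whole connected component of Teichm\"uller
space \cite[Theorem 4.13]{cf05}, so that Theorem D covers the real structures on
all deformations in the large of $X$. They play no part in the proof.

The original argument shows by a cocycle computation that a lift of $\sigma$ is
affine, and recovers its matrix and translation vector from $\Pi_\sigma$. It
then solves a system of quadratic equations, with a long division into cases
according to an off-diagonal block $L$ of that matrix. Two observations replace
this. First, we linearize at an involution with a fixed point on $\tX$, which
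need not be a lift of $\sigma$. The translation vector and the block $L$ then
never appear, and a single equation remains. Second, this equation becomes
linear once one angle is fixed. Connectedness is then read off on a circle.

The circle also reveals a case in which the parameter space has two components,
so that \cite[Theorem 4.9]{cf} is not correct as stated (Example \ref{ex}).
Theorem C remains true, because an automorphism of $\Pi_\sigma$ exchanges the
two components.

Several ingredients are known. Torus bundles are described by invariant complex
structures on nilmanifolds in \cite{cf05,rol}. Wehler \cite[Theorem A]{weh}
proves that all holomorphic maps between complex nilmanifolds are affine, which
is more general than part (2) of Proposition \ref{nil}. The rigidity in
Proposition \ref{rigid} is of the type proved by Lee and Raymond \cite{lr}. We
give direct proofs of the cases we need. The coordinates $(b,B)$ and equation
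\eqref{R} are those of \cite{cf}. Apart from Hodge theory on a torus, basic Lie
theory and the Newlander--Nirenberg theorem, we use only Malcev's theorem
\cite[Theorem 2.11]{rag}: \emph{an isomorphism between lattices in simply
connected nilpotent Lie groups extends uniquely to an isomorphism of the Lie
groups.}

Section 2 attaches a nilpotent group to a torus bundle, Section 3 constructs the
family, and Section 4 proves Theorems C and D. Section 5, which the proof does
not need, determines what happens for the parameter spaces used in \cite{cf}.

\section{Torus bundles over tori: the nilpotent group}

A connection on $f:X\to Y$ is a $T$-invariant $U$-valued $1$-form $\eta$ which
is the Maurer--Cartan form on each fibre. Its curvature $F$ is defined by
$d\eta=f^*F$. Call $\eta$ \emph{harmonic} if it has type $(1,0)$ and $F$ has
constant coefficients.

\begin{lem}\label{conn}
Harmonic connections exist, and any two differ by the pull-back of a constant
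form.
\end{lem}

\begin{proof}
Holomorphic local trivializations and a partition of unity give a connection
$\eta$ of type $(1,0)$. Its curvature has no $(0,2)$ part. By Hodge theory on
$Y$ it equals $F_0+d\omega$, with $F_0$ constant and without $(0,2)$ part. Then
$\bar\partial\omega^{0,1}=0$, so $\omega^{0,1}=c+\bar\partial\chi$ with $c$
constant. The form $\omega-c-d\chi$ has type $(1,0)$, and subtracting its
pull-back from $\eta$ gives a harmonic connection.

Two harmonic connections differ by $f^*\omega$, where $\omega$ has type $(1,0)$
and $d\omega$ is constant. A constant exact form is zero. So $\omega$ is
holomorphic, hence constant.
\end{proof}

\begin{prop}\label{nil}
There is a simply connected nilpotent Lie group $N$, acting holomorphically and
simply transitively on $\tX$, with the following properties.
\begin{enumerate}
\item $\Pi$ is a lattice in $N$. The Lie algebra of $N$ is a central extension
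$0\to U\to\n\to V\to0$ with bracket $A$, and $\exp U$ induces the action of $T$.
\item For every real structure $\sigma$, the group $\Pi_\sigma$ normalizes $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\n$ be the space of vector fields on $X$ on which a harmonic connection
$\eta$ and the $V$-valued form $df$ are constant. By Lemma \ref{conn} it does
not depend on $\eta$. It trivializes the tangent bundle and is stable under the
complex structure. Since $d\eta=f^*F$ with $F$ constant, $\n$ is a Lie algebra,
the vertical fields $U$ are central, and $\n/U=V$ is abelian.

As $X$ is compact, these fields are complete. Hence, once a base point is
chosen, $\tX$ becomes the simply connected group with Lie algebra $\n$, and the
fields in $\n$ become the left invariant ones. Let $N$ be the group of left
translations. It consists exactly of the diffeomorphisms of $\tX$ fixing every
field in $\n$. So it acts holomorphically and contains $\Pi$, with
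$\Pi\backslash N=X$. The identity $[\exp x,\exp y]=\exp[x,y]$, valid in a
two-step nilpotent group, shows that the bracket is $A$. This proves (1).

For (2) it suffices to show that $\sigma$ preserves the space $\n$. Now
$\sigma_*$ preserves the centre $\La$ of $\Pi$. The restriction of
$f\circ\sigma$ to a fibre therefore lifts to an antiholomorphic map into $V$,
and is constant. Thus $\sigma$ covers a map of $Y$ and sends fibres to fibres.
Antiholomorphic maps of tori are affine. So the map of $Y$ is affine, and
$\sigma(x+u)=\sigma(x)+\theta u$ for $u\in U$, where $\theta$ is the antilinear
map extending $\sigma_*|_\La$. It follows that $\theta^{-1}\sigma^*\eta$ is again
a harmonic connection. By Lemma \ref{conn}, $\sigma^*\eta$ and $\sigma^*df$ are
constant on every field in $\n$, as required.
\end{proof}

\section{Real Appell--Humbert families}

Fix a real torus bundle $(X,\sigma)$ and a point $o\in\tX$. The group
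$G=N\Pi_\sigma$ contains $N$ with index two, and $N$ acts simply transitively.
So the stabilizer of $o$ in $G$ is $\{1,\tau\}$, for an antiholomorphic
involution $\tau$. Identify $N$ with $\tX$ by $n\mapsto no$. Then $\tau$ becomes
the automorphism $n\mapsto\tau n\tau$ of $N$, and we write $\tau$ also for its
differential on $\n$. Inner automorphisms of $N$ are trivial on $U$ and $V$, so
every lift of $\sigma$ acts on these two spaces as $\tau$ does.

\begin{df}
Let $\sS$ be the set of integrable complex structures $J$ on $\n$ such that
$JU=U$, $J\tau=-\tau J$, and $J$ induces the given orientations of $U$ and $V$.
\end{df}

Each $J\in\sS$ defines a left invariant complex structure on $N$, hence a
complex structure $X_J$ on $X=\Pi\backslash N$. The torus $(U,J)/\La$ acts on
$X_J$ freely and holomorphically, with quotient $(V,J)/\Ga$. All elements of the
coset $N\tau$ are antiholomorphic, and hence so is $\sigma$. Thus $\sS$
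parametrizes a family of real torus bundles $(X_J,\sigma)$, which includes the
given one.

\begin{prop}\label{rigid}
Let $(X',\sigma')$ be a real torus bundle and $\rho:\Pi_\sigma\to\Pi_{\sigma'}$
an oriented isomorphism. Then $(X',\sigma')\cong(X_J,\sigma)$ for some
$J\in\sS$, whose complex structures on $U$ and $V$ are the pull-backs by $\rho$
of those on $U'$ and $V'$.
\end{prop}

\begin{proof}
Let $\ts\in\Pi_\sigma$ be a lift of $\sigma$. By Malcev's theorem $\rho|_\Pi$
extends to an isomorphism $N\to N'$. By uniqueness, this carries conjugation by
$\ts$ to conjugation by $\rho(\ts)$. Since $\ts^2\in\Pi$, we obtain an
isomorphism $\rho:G\to G'$.

The involution $\rho(\tau)$ has a fixed point on $\tX'$. Indeed, write
$\rho(\tau)=n\tau'$ with $n\in N'$, where the involution $\tau'$ fixes $o'$.
Then $\tau'n\tau'=n^{-1}$, so $k=\exp(\frac12\log n)$ satisfies
$\tau'k\tau'=k^{-1}$. Hence $\rho(\tau)ko'=k^2k^{-1}\tau'o'=ko'$.

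Therefore $go\mapsto\rho(g)ko'$, for $g\in G$, is a $\rho$-equivariant
diffeomorphism $\tX\to\tX'$. It descends to a diffeomorphism of pairs
$(X,\sigma)\to(X',\sigma')$. The pulled back complex structure $J$ is preserved
by $N$ and reversed by $\tau$. Finally $\rho(\La)=\La'$ gives $\rho(U)=U'$, and
the remaining assertions follow.
\end{proof}

We now put coordinates on $\sS$. Let $\n^\pm,U^\pm,V^\pm$ be the eigenspaces of
$\tau$, and split $\n^\pm=U^\pm\oplus V^\pm$. A complex structure anticommuting
with $\tau$ is the same thing as an isomorphism $\n^-\to\n^+$. In particular
$\dim U^\pm=d$ and $\dim V^\pm=m$. The structure preserves $U$ when this
isomorphism has the block form
\[
\begin{pmatrix} b&\phi\\ 0&B\end{pmatrix}:\ U^-\oplus V^-\longrightarrow U^+\oplus V^+ .
\]
Choose bases in which $b$ and $B$ are identity matrices for the given structure.
The conditions on orientations then read $\det b>0$ and $\det B>0$.

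Let $e_1,\dots,e_m$ be the basis of $V^-$. The space $\n^{0,1}$ is spanned by the
central subspace $U^{0,1}$ and the vectors $Z_j=e_j+iJe_j$. All brackets lie in
$U\otimes\C$, so
\begin{equation}\label{int}
J\text{ is integrable}\iff[Z_j,Z_k]\in U^{0,1}\ \text{ for all }j<k .
\end{equation}
This condition does not involve $\phi$.

\begin{rem}
For $m=1$ condition \eqref{int} is empty, so
$\sS=\GL_d^+(\R)\times\R_+\times\R^d$ is connected. This proves the analogue of
Theorem C for Kodaira surfaces, due to Frediani \cite{fr}, and for all torus
bundles over an elliptic curve with $A\neq0$.
\end{rem}

\section{Connectedness for threefolds}

Let $d=1$ and $m=2$, and let $u^\pm$ be the basis vector of $U^\pm$. Since $\tau$
is an automorphism, $A$ maps $V^+\times V^+$ and $V^-\times V^-$ to $U^+$, and
$V^+\times V^-$ to $U^-$. So there are real numbers $a_\pm$ and a linear form
$\ell$ such that
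\begin{gather*}
A(e_1,e_2)=a_-u^+,\qquad A(Be_1,Be_2)=a_+\det(B)\,u^+,\\
A(Be_1,e_2)+A(e_1,Be_2)=\ell(B)\,u^- .
\end{gather*}
Then $[Z_1,Z_2]=(a_--a_+\det B)\,u^++i\ell(B)\,u^-$, while $U^{0,1}$ is spanned
by $-bu^++iu^-$. Thus \eqref{int} is the single equation
\begin{equation}\label{R}
b\,\ell(B)=a_+\det B-a_- .
\end{equation}
Consequently $\sS=\sX\times\R^2$, where $\sX$ is the set of solutions of
\eqref{R} with $b>0$ and $\det B>0$.

\begin{teo}\label{circle}
Either $\sX$ is path connected, or $a_+=a_-=0$ and $\sX$ has two path
components, exchanged by $(b,B)\mapsto(b,-B)$.
\end{teo}

\begin{proof}
Identify $\R^2$ with $\C$. The map $v\mapsto zv+w\bar v$ has determinant
$|z|^2-|w|^2$, so a matrix with positive determinant can be written uniquely as
\[
Bv=t(zv+w\bar v),\qquad t>0,\quad|z|=1,\quad|w|<1 .
\]
We have $\ell(B)=t\re(\alpha z+\beta w)$ for some constants $\alpha,\beta\in\C$.
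Replace $b$ and $t$ by the positive numbers
\[
r=\frac{\det B}{bt},\qquad s=\frac1{bt}.
\]
This is a change of coordinates, because $r/s=t^2(1-|w|^2)$. After division by
$bt$, equation \eqref{R} becomes
\[
\re(\alpha z)=h(r,s,w),\qquad\text{where}\quad h(r,s,w)=a_+r-a_-s-\re(\beta w).
\]
Here $h$ is \emph{linear}, and $(r,s,w)$ ranges over the \emph{convex} set
$P=\R_+^2\times\{|w|<1\}$. So the coordinate $z$ maps $\sX$, with convex fibres,
onto
\[
K=\{z:\ |z|=1,\ \re(\alpha z)\in h(P)\}.
\]
Every path in $K$ lifts to $\sX$. Indeed, along the path $\re(\alpha z)$ stays in
a compact subinterval of $h(P)$, and $h$ maps some segment of $P$
homeomorphically onto this subinterval. Hence the path components of $\sX$
correspond to those of $K$.

If $(a_+,a_-)\neq(0,0)$, the interval $h(P)$ is unbounded. Then $K$ is the whole
circle or its intersection with a half-plane, and is connected. If $a_+=a_-=0$,
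the interval $h(P)$ is symmetric about $0$. Then $K$ is the whole circle or a
pair of opposite arcs, possibly reduced to points, and $B\mapsto-B$ sends $z$ to
$-z$.
\end{proof}

The following transfer construction deals with the second alternative.

\begin{lem}\label{swap}
If $a_+=a_-=0$, then $\Pi_\sigma$ has an automorphism $\psi$ which preserves
$\Pi$ and acts as $-1$ on $\La$ and as $\tau$ on $\Ga$.
\end{lem}

\begin{proof}
The form $A$ takes values in $\La^-=\La\cap U^-$. So $\Pi/\La^-$ is abelian, and
it is isomorphic to $(\La/\La^-)\oplus\Ga$ with $\La/\La^-\cong\Z$. Hence there
is a homomorphism $p:\Pi\to\La$ which vanishes on $\La^-$ and induces the
identity on $\La/\La^-$. Choose a lift $\ts$ of $\sigma$, and define
$q:\Pi\to\La$ by $q(g)=p(g)+\tau p(\ts^{-1}g\ts)$. Since $\ts^2\in\Pi$, and since
$(1-\tau)\La\subset\La^-=\ker(1+\tau)$, we have
\[
q(\ts g\ts^{-1})=\tau q(g),\qquad q(\ts^2)=(1+\tau)p(\ts^2),\qquad q|_\La=1+\tau .
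\]
The first two identities say that
\[
g\mapsto q(g)^{-1}g\quad(g\in\Pi),\qquad\ts\mapsto p(\ts^2)^{-1}\ts
\]
defines an endomorphism of $\Pi_\sigma$. It induces the identity on
$\Pi_\sigma/\La$ and, by the third identity, $-\tau$ on $\La$. So it is an
automorphism. Its composite with conjugation by $\ts$ is the required $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\sS_0$ be the path component of $\sS=\sX\times\R^2$ containing the given
complex structure. By Proposition \ref{rigid}, an oriented isomorphism
$\rho:\Pi_\sigma\to\Pi_{\sigma'}$ yields $J\in\sS$ with
$(X',\sigma')\cong(X_J,\sigma)$. If $J\notin\sS_0$, we are in the second
alternative of Theorem \ref{circle}, and we use $\rho\circ\psi$ in place of
$\rho$. It is still oriented, since $-1$ on $U$ and $\tau$ on $V$ have
determinant $1$. This leaves the complex structure on $U$ unchanged and reverses
the one on $V$. So $(b,B)$ is replaced by $(b,-B)$, and the new $J$ lies in
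$\sS_0$. Thus the family over $\sS_0$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem D]
A diffeomorphism of pairs respecting the orientations of $\La$ and $\Ga$ induces
an oriented isomorphism of orbifold fundamental groups. Apply Theorem C.
\end{proof}

\section{The parameter spaces of Catanese and Frediani}

In \cite{cf} one fixes a lift of $\sigma$, and requires the off-diagonal block
$L:V\to U$ of its linear part to be antilinear. Let $L^\epsilon_\delta$ be the
component $V^\delta\to U^\epsilon$ of $L$, written as a row vector. The space
considered in \cite[Theorem 4.9]{cf} is then the subset $\sX_L\subset\sX$ defined
by
\[
L^+_+B=-bL^-_-,\qquad bL^-_+B=L^+_- .
\]
For $L=0$ it is $\sX$, which is described by Theorem \ref{circle}. All other $L$
can be treated at once.

\begin{prop}\label{slice}
If $L\neq0$, then $\sX_L$ is convex in the coordinates $C=bB$ and $D=\det B$.
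\end{prop}

\begin{proof}
These are coordinates, since $b^2=\det(C)/D$, and their range is given by $D>0$
and $\det C>0$. The adjugate of a $2\times2$ matrix is a linear function of it,
so the three equations of $\sX_L$ become affine linear:
\[
\ell(C)=a_+D-a_-,\qquad DL^+_+=-L^-_-\adj C,\qquad L^-_+C=L^+_- .
\]
If $\sX_L$ is nonempty and $L\neq0$, one of the rows $L^-_+$, $L^-_-$ is nonzero.
Complete it by a second row $y$ to a matrix of determinant $1$. Multiplying this
matrix by $C$, respectively by $\adj C$, gives
\[
\det C=\det\begin{pmatrix}L^+_-\\ yC\end{pmatrix},\qquad\text{respectively}\qquad
\det C=-D\det\begin{pmatrix}L^+_+\\ y\adj C\end{pmatrix}.
\]
In both cases, given $D>0$, the condition $\det C>0$ is a linear inequality.
\end{proof}

Thus \cite[Theorem 4.9]{cf} holds unless $L=0$ and $a_+=a_-=0$. In that case it
can fail.

\begin{exa}\label{ex}
Let $\Pi=H\times\Z$, where $H$ is the integral Heisenberg group with generators
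$x_1,x_2,y_1,y_2$ and centre generated by $c=[x_1,y_1]=[x_2,y_2]$. The form $A$
is nondegenerate. Let $\Pi_\sigma=\Pi\rtimes\Z/2$, where the involution fixes the
$x_i$ and the factor $\Z$, and inverts the $y_i$ and $c$. Then $L=0$,
$a_+=a_-=0$ and $\ell(B)=b_{21}-b_{12}$. So $\sX$ is the product of $\R_+$ with
the set of symmetric matrices of positive determinant. It has two components,
where $B$ is positive definite and where $B$ is negative definite.
\end{exa}

\begin{rem}\label{orient}
The orientation of $\Ga$ is needed in Theorems C and D. Suppose that
$a_+a_-\neq0$ and $\ell\neq0$. This happens when $\Pi$ is the square of the
three-dimensional integral Heisenberg group and the involution exchanges the
factors. Then \eqref{R} has solutions with $b>0$ and with either sign of
$\det B$, and all of them give the same differentiable pair. Let $A^+$ be the
$U^+$-component of $A$. The sign of $A^+\wedge A^+$ with respect to the complex
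orientation of the base is constant in a connected family of real torus bundles,
and it changes with the sign of $\det B$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{cat02} F. Catanese, \emph{Deformation types of real and complex
manifolds}, arXiv:math/0111245.

\bibitem{cat04} F. Catanese, \emph{Deformation in the large of some complex
manifolds, I}, Ann. Mat. Pura Appl. \textbf{183} (2004), 261--289.

\bibitem{cf03} F. Catanese and P. Frediani, \emph{Real hyperelliptic surfaces and
the orbifold fundamental group}, J. Inst. Math. Jussieu \textbf{2} (2003).

\bibitem{cf05} F. Catanese and P. Frediani, \emph{Deformation in the large of
some complex manifolds, II}, arXiv:math/0507508.

\bibitem{cf} F. Catanese and P. Frediani, \emph{Real structures on torus bundles
and their deformations}, arXiv:math/0601108.

\bibitem{fr} P. Frediani, \emph{Real Kodaira surfaces}, Collect. Math.
\textbf{55} (2004), 61--96.

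\bibitem{lr} K. B. Lee and F. Raymond, \emph{Rigidity of almost crystallographic
groups}, Contemp. Math. \textbf{44} (1985), 73--78.

\bibitem{rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups},
Springer, 1972.

\bibitem{rol} S. Rollenske, \emph{Geometry of nilmanifolds with left-invariant
complex structure and deformations in the large}, arXiv:0901.3120.

\bibitem{weh} K. Wehler, \emph{Teichm\"uller and moduli spaces for complex
nilmanifolds}, arXiv:2609.31516.

\end{thebibliography}

\end{document}
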